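# Two Dirac points and a single merging transition in a tunable honeycomb lattice of any depth

Claude

*Autonomous unpublished manuscript*

**Anisotropy can drive the two Dirac points of a honeycomb crystal together until they annihilate [1–3]. Tarruell and co-workers observed this transition with a Fermi gas in a three-beam optical lattice [4]. Its description has relied on tight-binding models and on numerical band structures at selected laser intensities [4–6]. Neither excludes further band contacts, or further transitions, elsewhere in parameter space. Here we determine every contact between the two lowest bands of the continuum Hamiltonian of this lattice, at all intensities and without approximation. We prove that there is exactly one critical depth. Below it the bands never touch, and above it they touch in exactly two non-degenerate cones. At the critical depth there is one contact, at the zone corner, which is linear in one direction and quadratic in the other. The critical depth is an analytic and strictly increasing function of the other two intensities. Its uniqueness follows from correlation inequalities of the kind known for ferromagnets, which here control a band inversion.**

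Rigorous results on Dirac points in continuous media usually start from a degeneracy that symmetry pins in place. Fefferman and Weinstein established cones for honeycomb potentials with threefold rotation symmetry, outside an exceptional set of amplitudes [7]. These cones survive small inversion-symmetric distortions and follow a mirror line if one is present [7,8]. Deep symmetric lattices are also understood [9], and pinned cones were recently treated in a cavity-dressed lattice [10].

Closest to our problem is the work of Chaban and Weinstein [11]. They proved that a small deformation of a square lattice splits a quadratic contact into two movable cones, and they explored large deformations numerically. For the optical lattice of ref. [4], the most detailed account we know is the numerical Wannier construction of ref. [6]. We are not aware of an earlier proof that counts the movable cones of a scalar potential and follows them through their merging at arbitrary depth.

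We measure lengths in units of the inverse laser wave number and energies in recoil units. At the inversion-symmetric setting of the laser phases, $\theta=\pi$ and $\varphi=0$, the Hamiltonian of ref. [4] is, up to a constant,

$$H=-\nabla^2+V,\qquad V=a\cos2x-b\cos2y-c\cos x\cos y. \tag{1}$$

The coefficients are fixed by the three beam depths and the interference visibility $\alpha$:

$$a=\tfrac12(V_{\overline X}-V_X),\qquad b=\tfrac12V_Y,\qquad c=2\alpha\sqrt{V_XV_Y}.$$

We allow any real $a$, any $b\ge0$ and any $c>0$. The lattice vectors are $(\pi,\pm\pi)$, and the Brillouin zone is the square $|q_x|+|q_y|\le1$. Its four corners are all equivalent to $M=(0,1)$. We denote the bands by $E_1(\mathbf q)\le E_2(\mathbf q)\le\dots$

Our main result is the following classification (see Methods). *There is a real-analytic function $a_c(b,c)$, with*

$$a_c>b,\qquad \partial_ba_c>0,\qquad \partial_ca_c>0, \tag{2}$$

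*such that:*

*(i) For $a<a_c$, one has $E_1(\mathbf q)<E_2(\mathbf q)$ at every $\mathbf q$.*

*(ii) For $a>a_c$, the two bands touch at exactly two points $(0,\pm q_*)$, with $\frac12<q_*<1$. At a small displacement $\mathbf p$ from $(0,q_*)$,*

$$E_{2,1}=E_*+\tfrac12(v_N-v_D)p_y\pm\sqrt{v_x^2p_x^2+\tfrac14(v_N+v_D)^2p_y^2}+O(p^2), \tag{3}$$

*where $E_*$ is the contact energy and $v_x,v_N,v_D>0$.*

*(iii) For $a=a_c$, they touch only at $M$. At a small displacement $\mathbf p$ from $M$,*

$$E_2-E_1=2\sqrt{v_x^2p_x^2+\mu^2p_y^4}\;[1+O(p)],\qquad v_x,\mu>0. \tag{4}$$

*At every contact the third band lies strictly higher.*

In laboratory variables, the transition occurs at the single depth $V_{\overline X}=V_X+2a_c$. This depth exceeds $V_X+V_Y$ and increases strictly with each of $V_X$, $V_Y$ and $\alpha$. Time reversal would allow merging at four points of the zone [3], but only the corner is ever used. Since $v_N$ and $v_D$ are both positive, the cones are never overtilted. Equation (4) is the semi-Dirac dispersion of refs [3,12], and neither of its coefficients can vanish.

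The position $q_*$ is analytic for $a>a_c$ and obeys

$$1-q_*\sim C\sqrt{a-a_c}\quad(a\downarrow a_c),\qquad q_*\to\tfrac12\quad(a\to\infty), \tag{5}$$

with $C>0$. Varying $V_{\overline X}$ alone therefore reaches every position in $\frac12<q_*<1$ and no other. This proves, at all depths, the tuning range stated in ref. [4].

The cones can also always be given a mass. A small shift of $\theta$ adds $-\frac12V_{\overline X}(\theta-\pi)\sin2x$ to the potential at first order. For every $a>a_c$ it produces the gap

$$\min_{\mathbf q}(E_2-E_1)=\gamma V_{\overline X}|\theta-\pi|+O\big((\theta-\pi)^2\big),\qquad\gamma>0. \tag{6}$$

The proof has three main steps. We first eliminate the wavefunction exactly, except on the lines $x=\pm\pi/2$. Away from $q_x=0$ the remaining matrix has only negative off-diagonal elements, which forbids a degenerate lowest level. On $q_x=0$ we then show that the mirror-even and mirror-odd branches slope in opposite directions wherever they can cross. For $a>0$, the number of contacts is thus set by the sign of one number, the energy difference $g$ of these branches at $M$.

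The last step shows that $g$ changes sign only once. In terms of $s=\cos x$ and $t=\cos y$, the interference term is $-c\,st$, a ferromagnetic coupling of two continuous spins. We adapt the duplicate-variable method for Griffiths inequalities [13,14], whose operator versions were developed by Miyao [15], and obtain

$$\partial_ag>0,\qquad\partial_bg<0,\qquad\partial_cg<0. \tag{7}$$

These inequalities hold even in deep lattices, where $g$ is a small difference of tunnelling energies.

The transition can be located explicitly in a shallow lattice. When $b$ and $c$ tend to zero at fixed ratio, with $\rho=\sqrt{b^2+2c^2}$,

$$a_c=\frac{b+\rho}{2}+\frac{c^2(13b-\rho)}{64\rho}+O(\rho^3). \tag{8}$$

For the values $V_X=0.28$, $V_Y=1.8$ and $\alpha=0.9$ of ref. [4], these two terms give $V_{\overline X}\approx3.44$. The published numerical value is about $3.4$ [6]. This comparison uses a truncated series and is not a bound.

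Our results concern one particle in the homogeneous lattice, and the gaps are direct gaps. In shallow lattices the two bands overlap in energy, so case (i) need not be an insulator. We prove that $q_*$ moves monotonically close to the transition, but leave open whether it does so for all $a$. The count of the contacts and the uniqueness of the transition do not depend on this.

## METHODS

**Positivity principle.** We repeatedly use the Perron–Frobenius argument [16] in the following form. Consider finitely or countably many real functions $F_i$ on a connected domain, with energy

$$\sum_i\int\big(|\nabla F_i|^2+W_iF_i^2\big)-\sum_{i\ne j}\int K_{ij}F_iF_j .$$

Each $K_{ij}=K_{ji}$ is either zero or positive throughout the interior, and the non-zero couplings form a connected graph. We assume that the boundary conditions survive the replacement $F_i\to|F_i|$. This replacement preserves the norm and cannot raise the energy.

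A non-negative solution at energy $E$ satisfies $(-\nabla^2+W_i-E)F_i\ge0$. By the strong maximum principle [17], each component is either positive inside or identically zero. In the second case the equation forces its neighbours in the graph to vanish, and hence all components. In one dimension, Hopf's lemma [17] adds that a positive component and its derivative cannot both vanish at an endpoint.

Apply this to the modulus of a real ground state. No component has an interior zero, and equality of the energies forces all components to have the same sign. Two such states cannot be orthogonal, so the ground state is non-degenerate.

The same argument works for matrices. For $a\le0$, the off-diagonal elements of $H$ between plane waves are non-positive, and the steps $(\pm1,\pm1)$ generated by $c$ connect the reciprocal lattice. Hence $E_1<E_2$ everywhere when $a\le0$.

**States on the mirror line.** Write a Bloch state as $\psi=\sum_nf_n(x)e^{i(q_y+n)y}$, so that

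$$f_n(x+\pi)=(-1)^ne^{i\pi q_x}f_n(x). \tag{9}$$

On $I=(0,\pi/2)$, the energy of a real vector $f$ is

$$\mathcal E[f]=\sum_n\int_I\Big(f_n'^2+[a\cos2x+(q_y+n)^2]f_n^2-bf_nf_{n+2}-c\cos x\,f_nf_{n+1}\Big)dx .$$

Since $\cos x>0$ on $I$, the positivity principle applies for either sign of $a$.

We define two auxiliary problems on the strip $0<x<\pi$. They have Neumann ($N$) or Dirichlet ($D$) conditions on the sides, and the glide condition

$$\psi(\pi-x,y+\pi)=e^{i\pi q}\psi(x,y). \tag{10}$$

With $q_y=q$, this reads $f_n(\pi-x)=(-1)^nf_n(x)$. Each problem therefore reduces to $\mathcal E$, with the odd components vanishing at $\pi/2$. Its ground state is non-degenerate and has positive components on $I$.

The lowest energy is consequently analytic in $q,a,b,c$ [18]. It is even in $q$ with period 2, so it is an analytic function $\varepsilon_N(z)$ or $\varepsilon_D(z)$ of $z=\cos\pi q$ on the closed interval $[-1,1]$. Every Dirichlet trial function is admissible for the Neumann problem, whose ground state has $f_n(0)>0$ by Hopf's lemma. Thus

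$$\varepsilon_N(z)<\varepsilon_D(z). \tag{11}$$

At $q_x=0$, Bloch states can be chosen even or odd in $x$. Even states solve the Neumann problem with $q=q_y$. Odd states solve the Dirichlet problem with $q=q_y+1$. On this line, $E_1=E_2$ therefore holds exactly at the zeros of

$$G(z)=\varepsilon_N(z)-\varepsilon_D(-z),\qquad z=\cos\pi q_y ,$$

and the degeneracy is then exactly twofold. The corner splitting is $g=G(-1)$.

**Absence of contacts off the mirror line.** Every remaining quasi-momentum is equivalent to one with $0<q_x<1$. Set $\beta=\pi q_x/2$ and $E=E_1(\mathbf q)$.

Inversion combined with time reversal acts as $f_n(x)\to\overline{f_n(-x)}$. The multiplicity of $E$ equals the real dimension of the space of eigenstates invariant under this map. For an invariant state write $f=u+iv$ on $I$. Its energy is proportional to $\mathcal E[u]+\mathcal E[v]$. The boundary conditions are $v(0)=0$ and, by equation (9),

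$$(u_n,v_n)\big|_{\pi/2}=w_n\times\begin{cases}(\cos\beta,\ \sin\beta),&n\text{ even},\\(\sin\beta,\ -\cos\beta),&n\text{ odd},\end{cases} \tag{12}$$

with real $w_n$.

Let $\Lambda$ be the lowest energy of $\mathcal E$ when all components are free at $0$ and vanish at $\pi/2$. Taking its positive ground state as $u$, with $v=0$, gives $E\le\Lambda$. If equality held, stationarity with respect to $w_0$ would give $u_0'(\pi/2)=0$, contrary to Hopf's lemma. Hence $E<\Lambda$, and $B=\mathcal E-E\|\cdot\|^2$ is coercive on functions that vanish at $\pi/2$.

Given boundary values $\xi$ at $\pi/2$, there is thus a unique minimiser $P^N\xi$ of $B$ that is free at $0$, and a unique minimiser $P^D\xi$ that vanishes there. Both solve the Schrödinger equation at energy $E$. For unit vectors $\delta_m$ and $X=N,D$, integration by parts gives

$$L^X_{nm}:=B(P^X\delta_n,P^X\delta_m)=(P^X\delta_m)_n'(\pi/2).$$

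Taking moduli and using uniqueness shows that $P^X\delta_m\ge0$. All its components are therefore positive inside $I$, and Hopf's lemma gives $L^X_{nm}<0$ for $n\ne m$.

The difference $P^N\delta_m-P^D\delta_m$ solves the same equation, vanishes at $\pi/2$ and is positive at $0$. It is the unique minimiser with these boundary values, so it too is positive inside. Another use of Hopf's lemma yields

$$L^N_{nm}<L^D_{nm}<0\qquad(n\ne m). \tag{13}$$

Minimising $B[u]+B[v]$ at fixed $w$ defines a quadratic form $Q(w)\ge0$. Its null vectors correspond one-to-one to the invariant ground states. From equation (12),

$$Q_{nm}=\begin{cases}\cos^2\!\beta\,L^N_{nm}+\sin^2\!\beta\,L^D_{nm},&n,m\text{ even},\\ \sin^2\!\beta\,L^N_{nm}+\cos^2\!\beta\,L^D_{nm},&n,m\text{ odd},\\ \sin\beta\cos\beta\,(L^N_{nm}-L^D_{nm}),&n+m\text{ odd}.\end{cases}$$

By equation (13), every off-diagonal element is negative.

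Suppose a null vector had non-zero positive and negative parts, $w=w^+-w^-$. Then $Q(|w|)=4Q(w^+,w^-)<0$, which is impossible. The infinite sums are legitimate because truncation in $n$ converges in the energy norm.

Every null vector thus has one sign. A two-dimensional null space would contain two orthogonal non-negative vectors, whose difference changes sign. We conclude that $E_1<E_2$ off the mirror line.

**Dispersion along the mirror line.** For $a>0$ we prove

$$\varepsilon_N'<0\ \text{ on }[-1,1],\qquad\varepsilon_D'<0\ \text{ on }[0,1]. \tag{14}$$

Monotonicity in mirror-symmetric Dirichlet strips was obtained by nodal methods in ref. [19], for the range corresponding to $0<z<1$. Our Neumann branch is needed beyond that range.

Let $\Omega=(0,\pi)^2$ and $J(x,y)=(\pi-x,\pi-y)$, which leaves $V$ invariant. Define $h[u]=\int_\Omega(|\nabla u|^2+Vu^2)$ and $r[u]=h[u]/\|u\|^2$. In the Dirichlet problem, functions vanish at $x=0,\pi$.

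Call real functions $u_+$ and $u_-$ partners if they are respectively even and odd under $J$ and coincide on $y=0$. For partners,

$$\psi=e^{i\pi q/2}\big[\cos(\pi q/2)\,u_+-i\sin(\pi q/2)\,u_-\big]$$

satisfies $\psi(\pi-x,\pi)=e^{i\pi q}\psi(x,0)$. It is therefore a trial function for the strip, and

$$\varepsilon(z)\le R(z)=\frac{(1+z)h[u_+]+(1-z)h[u_-]}{(1+z)\|u_+\|^2+(1-z)\|u_-\|^2}. \tag{15}$$

The ground state has real $f_n$, so $\psi(x,-y)=\overline{\psi(x,y)}$. By equation (10), $\chi=e^{-i\pi q/2}\psi$ obeys $\chi\circ J=\overline\chi$. For $0<q<1$, the functions $\operatorname{Re}\chi/\cos(\pi q/2)$ and $-\operatorname{Im}\chi/\sin(\pi q/2)$ are then partners that give equality in (15).

At $q=0$ or $1$, complex conjugation permutes the positive components, so the unique ground state is real. Thus $\varepsilon(1)$ and $\varepsilon(-1)$ are the non-degenerate minima of $r$ over $J$-even and $J$-odd functions.

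*The endpoint $z=1$.* We use the ground-state substitution of Kirsch and Simon [20]. Write $\psi=\psi_0\eta$, where $\psi_0>0$ is the ground state at $q=0$. Integrating over $0<x<\pi$ and $0<y<2\pi$,

$$\varepsilon(z)-\varepsilon(1)=\frac{\int\psi_0^2|\nabla\eta|^2}{\int\psi_0^2|\eta|^2}\ge\kappa q^2\qquad(|q|\le\tfrac12).$$

Here we used $\eta(x,y+2\pi)=e^{2\pi iq}\eta(x,y)$ and set $\kappa=\inf\psi_0(x,y)^2/\psi_0(x,y')^2$. This constant is positive. In the Dirichlet case this is because Hopf's lemma makes $\psi_0$ comparable to $\sin x$. Hence $\varepsilon'(1)<0$.

*Propagation.* If $\varepsilon'(z_0)<0$, then $\varepsilon'<0$ on $[z_0,1]$. Otherwise $\varepsilon'$ has a first zero $z_1\in(z_0,1)$. The optimal partners at $z_1$ give $R'(z_1)=0$. A fractional linear function with a stationary point is constant, so (15) gives $\varepsilon\le\varepsilon(z_1)$ on $(-1,1)$. This contradicts the strict decrease on $(z_0,z_1)$.

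*Improving a partner.* Suppose $u_-\ne0$ is $J$-odd, continuous inside $\Omega$ and non-negative on $y=0$. Then it has a partner with $r[u_+]<r[u_-]$. Indeed, $|u_-|$ is a partner with the same quotient. If no $J$-even interior variation lowered that quotient, $|u_-|$ would be a non-negative solution of the Schrödinger equation. It vanishes at the centre of $\Omega$, contradicting the maximum principle. Note also that $R'$ has the sign of $r[u_+]-r[u_-]$.

*The Dirichlet branch.* At $z=0$, $R$ is the quotient of $U=u_++u_-$, and the partner condition says that $U=0$ on $y=\pi$. The minimiser $U$ is positive inside $\Omega$ and on the open edge $y=0$, where $u_\pm=U/2$. Improving the partner gives $\varepsilon_D(0)<r[u_-]$.

Since $\varepsilon_D(0)$ is a weighted mean of $r[u_+]$ and $r[u_-]$, the optimal pair has $r[u_+]<r[u_-]$. Thus $\varepsilon_D'(0)=R'(0)<0$, and propagation proves the second part of (14).

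*The Neumann branch.* Let $T$ be the triangle $0<y<\min(x,\pi-x)$. A $J$-odd function $u$ is equivalent to the pair $\zeta_\pm=u(x,y)\pm u(y,x)$ on $T$. The only constraints are $\zeta_-=0$ on $y=x$ and $\zeta_+=0$ on $y=\pi-x$. With $\tilde V(x,y)=V(y,x)$, we have $\|u\|^2=\int_T(\zeta_+^2+\zeta_-^2)$ and

$$h[u]=\int_T\Big[|\nabla\zeta_+|^2+|\nabla\zeta_-|^2+\tfrac12(V+\tilde V)(\zeta_+^2+\zeta_-^2)+(V-\tilde V)\zeta_+\zeta_-\Big].$$

On $T$, $V-\tilde V=(a+b)(\cos2x-\cos2y)<0$. The positivity principle gives $\zeta_\pm>0$ for the ground state, which is therefore non-negative on $y=0$. Choose an improved partner for it. Equation (15) is an equality at $z=-1$, so $\varepsilon_N'(-1)\le R'(-1)<0$. Propagation completes the proof of (14).

For $z\ge0$, equations (11) and (14) give $\varepsilon_N(z)\le\varepsilon_N(-z)<\varepsilon_D(-z)$, so $G<0$. For $z\le0$, they give $G'=\varepsilon_N'(z)+\varepsilon_D'(-z)<0$. Hence $G$ has no zero if $g<0$, only the zero $z=-1$ if $g=0$, and exactly one zero, lying in $(-1,0)$, if $g>0$.

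**Dependence on the lattice depths.** Let $u_0$, $u_1$ and $u_D$ be the normalised real states on $\Omega$ with energies $\varepsilon_N(1)$, $\varepsilon_N(-1)$ and $\varepsilon_D(1)$. The states $u_0$ and $u_D$ are also the unrestricted ground states of $h$ for their boundary conditions, since those are positive and hence $J$-even.

We have $V=2as^2-2bt^2-c\,st+b-a$. By the Hellmann–Feynman theorem, equation (7) follows from

$$\langle O\rangle_1>\langle O\rangle_0\ge\langle O\rangle_D\qquad\text{for }O=s^2,\ t^2,\ st. \tag{16}$$

We prove this for every real $a$.

Take a second, independent copy of the system, with primed coordinates, and set $s_\pm=s\pm s'$ and $t_\pm=t\pm t'$. Up to a constant, the total potential is

$$a(s_+^2+s_-^2)-b(t_+^2+t_-^2)-\tfrac c2(s_+t_++s_-t_-). \tag{17}$$

For the three observables, the difference $O-O'$ equals

$$s_+s_-,\qquad t_+t_-,\qquad\tfrac12(s_+t_-+s_-t_+). \tag{18}$$

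Consider the reflections $(x,x')\to(x',x)$ and $(x,x')\to(\pi-x',\pi-x)$, and their counterparts in $(y,y')$. They commute, and each reverses exactly one of $s_\pm,t_\pm$. A function $F$ on $\Omega\times\Omega$ splits into 16 components of definite parities.

We restrict these components to the connected region where $s_\pm,t_\pm>0$. There they are independent, except that each vanishes on the mirrors under which it is odd. Call $F$ positive if all its components are non-negative in this region.

The norm, the kinetic energy and the first two terms of (17) are diagonal in the components. Multiplication by any of $s_\pm,t_\pm$ permutes the components and multiplies them by a positive function. The last term of (17) therefore has the sign required by the positivity principle. It connects the components into four classes of four, labelled by the parities under exchange of the copies and under $J\otimes J$.

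The overall ground state $u_0\otimes u_0$ is thus positive. The ground states of the two classes that are odd under $J\otimes J$ are

$$F^\pm=u_1\otimes u_0\pm u_0\otimes u_1 .$$

Each has four strictly positive components, up to an overall sign.

The positive function $s_\pm\,u_0\otimes u_0$ lies in the same class as $F^\pm$, and their overlap is $2\langle u_1|s|u_0\rangle$ for both choices of sign. The overall signs of $F^+$ and $F^-$ therefore agree. The operators (18) preserve positivity and map the class of $F^-$ to that of $F^+$. It follows that

$$0<\langle F^+|O-O'|F^-\rangle=2\big(\langle O\rangle_1-\langle O\rangle_0\big).$$

For the second inequality, take $F=u_0\otimes u_D$. It is the unique ground state among functions vanishing at $x'=0$ and $x'=\pi$. These two faces are the mirror images of the face $x=0$.

At fixed parities in $t_\pm$, let $F_{ij}$ be the component with parity $(-1)^i$ in $s_+$ and $(-1)^j$ in $s_-$. The boundary condition becomes $\sum(-1)^iF_{ij}=\sum(-1)^jF_{ij}=0$ at $x=0$, or equivalently

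$$F_{00}=F_{11},\qquad F_{01}=F_{10}\qquad\text{at }x=0 .$$

Taking the modulus of each component preserves these relations and cannot raise the energy. By uniqueness, $F$ is positive up to an overall sign. Equation (18) now gives

$$0\le\langle F|O-O'|F\rangle=\langle O\rangle_0-\langle O\rangle_D ,$$

which proves (16).

**Limiting lattices and the transition.** Let $\nu_0<\nu_1$ be the lowest Neumann levels of $-\partial_x^2+a\cos2x$ on $(0,\pi)$, and $\nu_D$ its lowest Dirichlet level. The large-parameter expansions of Mathieu eigenvalues give $\nu_D-\nu_0\to0$ and $\nu_1-\nu_0\to\infty$ as $a\to\infty$ [21].

Let $e(q)$ be the lowest band of $-\partial_y^2-b\cos2y$, with Bloch factor $e^{i\pi q}$ over one period. It increases strictly on $[0,1]$ [16]. Multiplying its $q=0$ state by $e^{iqy}$ gives $e(q)-e(0)\le q^2$.

The Neumann and Dirichlet ground states in $x$ are even about $\pi/2$, so $\langle s\rangle=0$ in both. Product trial functions therefore give $\varepsilon_N\le\nu_0+e(q)$ and $\varepsilon_D\le\nu_D+e(q)$.

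For a lower bound, project onto the Neumann ground state in $x$. On the range of this projection, $H\ge\nu_0+e(q)$. On its complement, $H\ge\nu_1+e(0)-c$. The coupling between the two has norm at most $c$. Whenever $\Gamma=\nu_1-\nu_0-1-c$ is positive, we obtain

$$\nu_0+e(q)-c^2/\Gamma\le\varepsilon_N<\varepsilon_D\le\nu_D+e(q).$$

As $a\to\infty$, $G(\cos\pi q)$ thus converges uniformly to $e(q)-e(1-q)$. Hence $g>0$ for large $a$, and $q_*\to\frac12$.

Next take $a=b$. The two one-dimensional operators differ by a translation, so $e(0)=\nu_0$. The Dirichlet ground state extends antiperiodically, so $e(1)\le\nu_D$. At $c=0$ we have $\varepsilon_D(1)=\nu_D+e(0)$, and therefore $g\le0$. Continuity at $c=0$ and $\partial_cg<0$ give $g<0$ for all $c>0$.

Since $\partial_ag>0$, there is exactly one zero $a_c$ of $g$, and $a_c>b$. The implicit function theorem and (7) give its analyticity and the remaining inequalities (2). Together with the preceding sections, this proves the number and location of the contacts in (i)–(iii).

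The same theorem applied to $G=0$ shows that $q_*$ is analytic for $a>a_c$. It also shows that $\cos\pi q_*$ extends analytically through $a_c$, with

$$1+\cos\pi q_*=\frac{\partial_ag}{|G'(-1)|}(a-a_c)+O\big((a-a_c)^2\big).$$

This gives equation (5) and the monotonic motion near the transition.

**Cones, merging point and mass.** At a contact, let $f^N$ and $f^D$ be the even and odd states. We take them positive on $I$ and normalised on $(-\pi/2,\pi/2)$. They solve the same real symmetric system at the same energy, so their Wronskian is constant:

$$\mathcal W=\sum_n\big(f_n^Nf_n^{D\prime}-f_n^{N\prime}f_n^D\big)=\sum_nf_n^N(0)f_n^{D\prime}(0)>0 .$$

The products $f_n^Nf_n^D$ vanish at $\pm\pi/2$. Integration by parts then gives the matrix element of the velocity operator,

$$\langle f^N|-2i\partial_x|f^D\rangle=-iv_x,\qquad v_x=\pi\mathcal W>0 .$$

Near the contact, the two bands are isolated from all others. Applying their spectral projector to the periodic parts of the two states, and orthonormalising symmetrically, gives an exact analytic $2\times2$ Hamiltonian [18]. Mirror symmetry makes its diagonal entries even in $p_x$ and its off-diagonal entries odd. It therefore has the form

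$$\begin{pmatrix}\varepsilon_N(z)+O(p_x^2)&p_x[-iv_x+O(p)]\\p_x[iv_x+O(p)]&\varepsilon_D(-z)+O(p_x^2)\end{pmatrix}.$$

At $q_y=q_*$, equation (14) shows that the diagonal entries have slopes $v_N>0$ and $-v_D<0$. Diagonalisation gives equation (3). Near $M$ we have $1+z=\pi^2p_y^2/2+O(p_y^4)$, which gives equation (4) with $\mu=\pi^2|G'(-1)|/4$.

The perturbation $\sin2x$ has no diagonal elements between these states. Its off-diagonal element is real and equals

$$\gamma=2\sum_n\int_I\sin2x\,f_n^Nf_n^D\,dx>0 .$$

A shift of $\theta$ thus adds $[\gamma V_{\overline X}(\theta-\pi)/2]^2$ under the root in equation (3), with an error $O(p^2+(\theta-\pi)^2)$ in the energies. Outside small neighbourhoods of the two cones, the splitting remains bounded away from zero by compactness. This proves equation (6).

**Shallow lattices.** We expand about $V=0$ in the functions $\cos mx\cos ny$ for $\varepsilon_N(-1)$ and $\sin mx\cos ny$ for $\varepsilon_D(1)$, with $m+n$ odd. In both problems, the normalised state $(1,0)$ couples to $(3,0)$, $(1,2)$ and $(2,1)$ with amplitudes $a/2$, $-b/\sqrt2$ and $-c/\sqrt8$. The energy denominators are 8, 4 and 4. To second order,

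$$\varepsilon_D(1)=1-\frac a2-\frac{a^2+4b^2+c^2}{32}.$$

The Neumann problem also contains the degenerate state $(0,1)$. It couples to $(0,3)$, $(2,1)$ and $(1,2)$ with amplitudes $-b/2$, $a/\sqrt2$ and $-c/\sqrt8$, and directly to $(1,0)$ with amplitude $-c/2$. Up to third-order terms, $g$ is the lower eigenvalue of

$$\begin{pmatrix}a&-\frac c2+\frac{c(a-b)}{16}\\[2pt]-\frac c2+\frac{c(a-b)}{16}&\frac{a-b}2-\frac{3(a^2-b^2)}{32}\end{pmatrix}.$$

Its zero satisfies

$$2a(a-b)=c^2\Big[1+\frac{7b-a}{16}\Big]+O(\rho^4).$$

At leading order this has the simple positive root $a=(b+\rho)/2$. A zero of the exact $g$ lies nearby, and by uniqueness it is $a_c$. One iteration gives equation (8).
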